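\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short proof of the universality theorem\\
for the algebraic cobordism spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Panin, Pimenov and R\"ondigs, the orientations of a
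commutative monoid $E$ in the motivic stable homotopy category correspond
bijectively to the monoid homomorphisms $\MGL\to E$. We prove this without
computing the cohomology of Grassmannians or of $\MGL$. Those computations
are replaced by one surjectivity statement, which follows directly from the
projective bundle theorem. The projective bundle theorem and the theory of
Thom classes are proved along the way, by a common argument.
\end{abstract}

\section{Introduction}

Complex cobordism is the universal complex oriented cohomology theory, a fact
that goes back to Quillen \cite{Q}. Its counterpart for Voevodsky's spectrum
$\MGL$ \cite{Vo} was first formulated by Vezzosi \cite{Ve}, and was proved in
the following form by Panin, Pimenov and R\"ondigs \cite{PPR}.

\begin{thm}
Let $k$ be a field and $E$ a commutative monoid in $\SH(k)$. Every
orientation of $E$ is the image of the canonical orientation of $\MGL$ under
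exactly one monoid homomorphism $\MGL\to E$.
\end{thm}

The full statement, which also describes that homomorphism, is
Theorem~\ref{Universality}.

The proof in \cite{PPR} takes the projective bundle theorem, Chern classes and
Thom classes from \cite{PS}. It then identifies the cohomology of the infinite
Grassmannians with rings of power series, by means of infinite flag varieties,
an auxiliary homogeneous space with an action of the symmetric group, and
symmetric functions. The same is done for products of two Grassmannians.
Naumann, Spitzweck and {\O}stv{\ae}r \cite{NSO2} carry this proof over to
Noetherian base schemes. Other computations for Grassmannians are given in
\cite{GS,NSO1}, and a version of the theorem without $\Aff^1$-invariance is
\cite[Thm.~7.5]{AHI}. All proofs known to us pass through such a computation.

Here we show only that restriction from a finite Grassmannian to a smaller one
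is surjective in cohomology (Theorem~\ref{Surjective}). The statement is a
known consequence of the computations, but it has a direct proof: restriction
on flag varieties is visibly surjective, and it is a direct sum of copies of
the map in question. Once Thom classes are available, this theorem and the
formal arguments after it are the whole proof. We also dispense with
\cite{PS}. Two lemmas on monic polynomials yield the projective bundle theorem,
the Thom classes, their multiplicativity and their normalization together.

Several ingredients are classical. The monic relation on a projective bundle,
and the use of flag varieties as towers of projective bundles, are due to
Grothendieck \cite{G1,G2}; both towers that we use also occur in \cite{PPR}.
For the Thom class defined by that relation see \cite[2.2]{D}.
Lemma~\ref{Product} adapts the usual proof of the Whitney formula by products
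of relative classes (compare \cite{CF}), an idea also present in Morel's proof
of the projective bundle theorem, reproduced in \cite{NSO2}. Thom spectra are
approximated by finite Thom spaces as in Panin and Walter \cite{PW}. The last
step, from Thom classes to a monoid homomorphism, follows \cite{PPR}.

\subsection{Preliminaries}

Schemes are smooth and quasi-projective over the field $k$, and vector bundles
have constant rank. The trivial line bundle is $\one$, and $\Pro(V)$ is the
bundle of lines in $V$. We identify the base $X$ of $V$ with the zero section
and put $\Th(V)=V/(V\minus X)$. The pointed space
$T=\Aff^1/(\Aff^1\minus 0)$ is canonically equivalent to $(\Pro^1,\infty)$,
and we use it as the suspension coordinate.

Fix a commutative monoid $(E,\mu_E,e)$ in $\SH(k)$. For a pointed motivic
space $A$ put
\[
E^{p,q}(A)=\mathrm{Hom}_{\SH(k)}\bigl(\Sigma^\infty A,\,
E[p-2q]\wedge T^{\wedge q}\bigr),\qquad E(A)=\bigoplus_{p,q}E^{p,q}(A).
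\]
For a scheme $X$, a smooth subscheme $U$ and a closed subset $Z$, write
$E(X)=E(X_+)$, $E(X,U)=E(X_+/U_+)$ and $E_Z(X)=E(X,X\minus Z)$. Modules over
$E(X)$ are left modules. Besides the definition of $\MGL$, we use the
following general facts. For the first three see \cite{MV,Vo,BGL}.

\begin{itemize}
\item The theory $E$ has long exact sequences of pairs, Zariski excision,
Mayer--Vietoris sequences and products
$E_Z(X)\otimes E_{Z'}(X)\to E_{Z\cap Z'}(X)$. A torsor under a vector bundle,
called simply a \emph{torsor} below, is motivically equivalent to its base.
\item Let $\sigma=e\wedge T\in E^{2,1}(T)$. The map $a\mapsto a\times\sigma$
is the suspension isomorphism $E(A)\to E(A\wedge T)$. It commutes with all
morphisms of spectra.
\item If $A$ is the homotopy colimit of a sequence of pointed spaces or
spectra $A_n$, there is the Milnor exact sequence
\[
0\to{\varprojlim}^1E^{p-1,q}(A_n)\to E^{p,q}(A)\to\varprojlim E^{p,q}(A_n)\to0 .
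\]
Its first term vanishes if the transition maps are surjective.
\item Every quasi-projective scheme over an affine base has a torsor with
affine total space \cite[Lemme~1.5]{Jo}. On that total space, every vector
bundle is a subbundle of a trivial one, and exact sequences of vector bundles
split.
\end{itemize}

For bundles $V,W$ on $X$, the product of $\theta_V\in E(\Th(V))$ and
$\theta_W\in E(\Th(W))$ is
$\theta_V\theta_W=\mathrm{pr}_V^*\theta_V\cup\mathrm{pr}_W^*\theta_W
\in E(\Th(V\oplus W))$.
A family of classes $\tau(V)\in E(\Th(V))$ is \emph{natural} if it is
compatible with isomorphisms and pull-backs of bundles. A natural family is
\emph{multiplicative} if $\tau(0)=1$ and $\tau(V\oplus W)=\tau(V)\tau(W)$. The
last condition is equivalent to $\tau(V\times W)=\tau(V)\times\tau(W)$ for
external products.

\subsection{Orientations}

Let $\cT(n,mn)$ be the tautological bundle on the Grassmannian $\Gr(n,mn)$ of
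$n$-planes in $(\Aff^m)^n$, and let $\Th(\cT(n))=\colim_m\Th(\cT(n,mn))$.
Taking products of subspaces gives maps
\[
\mu_{n,p}\colon\Th(\cT(n))\wedge\Th(\cT(p))\to\Th(\cT(n+p)).
\]

\begin{lem}\label{Classifying}
Every bundle $V$ of rank $n$ has a morphism
$\kappa_V\colon\Th(V)\to\Th(\cT(n))$ in the pointed motivic homotopy category,
compatible with isomorphisms and pull-backs, such that $\kappa_{\cT(n,mn)}$ is
the inclusion and
$\kappa_{V\times W}=\mu_{n,p}\circ(\kappa_V\wedge\kappa_W)$ for $W$ of
rank $p$.
\end{lem}

\begin{proof}
Pull $V$ back to a torsor on which it is a subbundle of some $(\one^m)^n$.
This changes $\Th(V)$ by an equivalence, and the embedding defines $\kappa_V$.
All assertions follow once $\kappa_V$ is independent of the choices. Passing
to the fibre product of two torsors, we need only compare two embeddings $i,j$
over the same base. Let $j'$ be $j$ moved to coordinates used by neither $i$
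nor $j$. Then $(1-\lambda)i+\lambda j'$ and $(1-\lambda)j+\lambda j'$, for
$\lambda\in\Aff^1$, are homotopies through subbundle embeddings.
\end{proof}

\begin{defn}
An \emph{orientation} of $E$ is a class $t\in E^{2,1}(\Th(\cT(1)))$ whose
restriction to $\Th(\cT(1,1))=T$ is $\sigma$. This is the Thom orientation of
\cite{PPR}. For a line bundle $L$ on $X$ with zero section $z$, put
\[
t(L)=\kappa_L^*t\in E^{2,1}(\Th(L)),\qquad c(L)=z^*t(L)\in E^{2,1}(X).
\]
\end{defn}

These classes are natural, and $t(\one)=\sigma$ over the point.

\begin{rem}\label{Commutative}
If $E$ is oriented, the ring $\bigoplus_iE^{2i,i}(X)$ is commutative. Indeed,
it suffices that the transposition of $T\wedge T$ act trivially on
$E\wedge T\wedge T$. The transposition is $\Aff^1$-homotopic to
$(-1)\wedge\mathrm{id}$, because the two matrices differ by a product of
elementary matrices. The $E$-linear map $E\wedge(-1)$ is the identity of
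$E\wedge T$, because $(-1)^*\sigma=\sigma$ by the naturality of $t(\one)$.
\end{rem}

\section{Oriented ring spectra and finite Grassmannians}
\setcounter{thm}{0}

Let $t$ be an orientation of $E$. On every projective bundle put
$x=-c(\cO(-1))$. This class is compatible with base change and with
restriction to projective subbundles.

Let $V$ be a bundle of rank $r$ on $X$. It is the open complement of $\Pro(V)$
in $\overline V=\Pro(V\oplus\one)$, and $\overline V\minus X$ is a line bundle
over $\Pro(V)$. Hence $E(\Th(V))=E_X(\overline V)=E(\overline V,\Pro(V))$, and
there is a long exact sequence
\begin{equation}\label{Sequence}
\cdots\xrightarrow{\ \partial\ }E(\Th(V))
\xrightarrow{\ \theta\mapsto\bar\theta\ }E(\overline V)
\longrightarrow E(\Pro(V))\xrightarrow{\ \partial\ }\cdots .
\end{equation}
Call a class $\theta\in E^{2r,r}(\Th(V))$ \emph{monic} if
\[
\bar\theta=x^r+a_1x^{r-1}+\dots+a_r\qquad\text{for some }a_i\in E^{2i,i}(X).
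\]

\begin{lem}\label{Line}
For a line bundle $L$ one has $\overline{t(L)}=x+c(L)$. So $t(L)$ is monic.
\end{lem}

\begin{proof}
Let $K$ be a line bundle on a scheme $Y$, with a nowhere vanishing section $s$
over an open subset $U$. The projection $(K,s(U))\to(Y,U)$ induces an
isomorphism in cohomology. Let $c(K,s)$ be the image of $t(K)$ under
\[
E(K,K\minus Y)\to E(K,s(U))\cong E(Y,U).
\]
This is a natural lift of $c(K)$. If $s$ extends to a section over $Y$, then
$c(K,s)$ is the pull-back of $t(K)$ along the extension.

On $\overline L$ consider the two disjoint sections $X$ and $Z=\Pro(L)$. The
pull-back of $L$ has the section $s(v)=v$ away from $X\sqcup Z$, and
$\cO(-1)$ has the section $s'(v)=(v,1)$ away from $Z$. By excision, the two
components of
\[
c(L,s)\in E_{X\sqcup Z}(\overline L)=E_X(\overline L)\oplus E_Z(\overline L)
\]
can be computed on $\overline L\minus Z$ and on $\overline L\minus X$. On
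$\overline L\minus Z=L$ the section $s$ extends to the diagonal of
$L\times_XL$, so the first component is $t(L)$. On $\overline L\minus X$ the
projection $\cO(-1)\to L$ is an isomorphism carrying $s'$ to $s$, so the
second component is $c(\cO(-1),s')$. Forgetting supports gives
$c(L)=\overline{t(L)}-x$.
\end{proof}

\begin{lem}\label{Product}
If $\theta_V\in E(\Th(V))$ and $\theta_W\in E(\Th(W))$ are monic, so is
$\theta_V\theta_W$.
\end{lem}

\begin{proof}
Write $\bar\theta_V=f(x)$ and $\bar\theta_W=g(x)$. The scheme
$P=\Pro(V\oplus W\oplus\one)$ contains $\overline V$ and $\overline W$, which
meet in $X$. The class $f(x)\in E(P)$ vanishes on $\Pro(V)$, so it lifts to a
class $\alpha\in E(P,\Pro(V))$. By \eqref{Sequence}, the restriction of
$\alpha$ to $(\overline V,\Pro(V))$ is $\theta_V+\partial b$ for some
$b\in E(\Pro(V))$. Replacing $\alpha$ by $\alpha-\partial b$, we may assume
that it restricts to $\theta_V$.

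Since $P\minus\overline W$ is a vector bundle over $\Pro(V)$, we may regard
$\alpha$ as an element of $E_{\overline W}(P)$. Its restriction to the open
subset $V\oplus W$ is $\mathrm{pr}_V^*\theta_V$, because
$\mathrm{pr}_V^*\colon E_X(V)\to E_W(V\oplus W)$ is an isomorphism whose
inverse is restriction to $V$. In the same way $g(x)$ lifts to a class
$\beta\in E_{\overline V}(P)$ that restricts to $\mathrm{pr}_W^*\theta_W$.
Thus $\alpha\cup\beta\in E_X(P)$ is $\theta_V\theta_W$. Its image in $E(P)$ is
$f(x)g(x)$, which is monic by Remark~\ref{Commutative}.
\end{proof}

\begin{thm}\label{Thom}
Let $V$ be a bundle of rank $r$ on $X$.
\begin{enumerate}
\item[\rm(a)] The $E(X)$-module $E(\Pro(V))$ is free on $1,x,\dots,x^{r-1}$.
\item[\rm(b)] There is exactly one monic class $th(V)\in E^{2r,r}(\Th(V))$,
and the $E(X)$-module $E(\Th(V))$ is free on it.
\item[\rm(c)] The family $th$ is natural and multiplicative, and $th(L)=t(L)$
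for line bundles.
\end{enumerate}
\end{thm}

\begin{proof}
Whenever (a) holds for $V$, restriction $E(\overline V)\to E(\Pro(V))$ is
onto, so \eqref{Sequence} is a short exact sequence.

(a) The case $r=0$ is empty. Assume (a) for $V=\one^r$. The class
$\theta=t(\one)^r$ is a basis of $E(\Th(V))$ by the suspension isomorphism,
so $1,\dots,x^{r-1},\bar\theta$ is a basis of $E(\overline V)$. By the two
lemmas $\theta$ is monic, and (a) follows for $\one^{r+1}$. The general case
follows from the Mayer--Vietoris sequence and the five lemma, by induction on
the size of a trivializing open cover.

(b) By (a), exactly one monic homogeneous polynomial $f(x)$ of degree $r$
vanishes on $\Pro(V)$. It has a unique lift $th(V)$. By (a) for $V\oplus\one$,
the classes $1,\dots,x^{r-1},f(x)$ are a basis of $E(\overline V)$. Hence the
kernel $E(\Th(V))$ of restriction to $\Pro(V)$ is free on $f(x)$.

(c) Pull-backs of monic classes are monic. Now use the two lemmas and the
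uniqueness in (b).
\end{proof}

The bundle $F(V)\to X$ of complete flags $A_1\subset\dots\subset A_r$ in $V$
is a tower of projective bundles. So $E(F(V))$ has a finite $E(X)$-basis which
contains $1$ and is compatible with base change.

\begin{cor}\label{Unique}
If $\tau$ is a natural multiplicative family with $\tau(L)=t(L)$ for all line
bundles $L$, then $\tau=th$.
\end{cor}

\begin{proof}
Let $Y$ be an affine torsor over $F(V)$ and $q\colon Y\to X$ the projection.
Then $q^*V$ is a sum of line bundles, so $\tau(q^*V)=th(q^*V)$. The map $q^*$
is injective on $E(X)$, and hence on $E(\Th(V))$ by Theorem~\ref{Thom}(b).
\end{proof}

\begin{rem}
In \cite{PPR} the Thom class is defined as the lift of
$c_r(V\otimes\cO(1))\in E(\overline V)$. It equals $th(V)$. To see this we may
assume, as above, that $V=\bigoplus L_i$, so that
$c_r(V\otimes\cO(1))=\prod c(L_i\otimes\cO(1))$. The projection
$\cO(-1)\to L_i$ is a section $s_i$ of $L_i\otimes\cO(1)$. The lift is
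$\prod s_i^*t(L_i\otimes\cO(1))\in E_X(\overline V)$, and its restriction to
$V$ is $\prod t(L_i)=th(V)$.
\end{rem}

The next theorem is all that we need about the cohomology of Grassmannians.
Write $\Gr(n,H)$ for the Grassmannian of $n$-planes in a finite-dimensional
vector space $H$.

\begin{thm}\label{Surjective}
Let $H'=H\oplus D\oplus C$ with $\dim D=d$, and embed $\Gr(n,H)$ in
$\Gr(n+d,H')$ by $A\mapsto A\oplus D$. For every scheme $X$, the restriction
\[
E(X\times\Gr(n+d,H'))\to E(X\times\Gr(n,H))
\]
is surjective.
\end{thm}

\begin{proof}
Suppose first that $D=0$. Let $F\subset F'$ be the varieties of flags
$0=A_0\subset A_1\subset\dots\subset A_n$, $\dim A_i=i$, in $H$ and in $H'$.
Choosing $A_1,A_2,\dots$ in turn exhibits $X\times F$ as a tower of projective
bundles over $X$. So $E(X\times F)$ is spanned over $E(X)$ by monomials in the
classes $c(A_i/A_{i-1})$. These classes extend to $X\times F'$, and therefore
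$E(X\times F')\to E(X\times F)$ is surjective.

On the other hand, $F'$ is the flag bundle of the tautological bundle on
$\Gr(n,H')$, and $F$ is its restriction to $\Gr(n,H)$. In terms of a basis
compatible with base change, $E(X\times F')\to E(X\times F)$ is thus a
nonempty direct sum of copies of the map in the theorem. So that map is
surjective.

If $C=0$, passing to annihilators turns the embedding into
$\Gr(l,H^*)\subset\Gr(l,H^*\oplus D^*)$ with $l=\dim H-n$, which is the first
case. A general embedding is a composite of one of each kind.
\end{proof}

\subsection{The algebraic cobordism spectrum}

We recall the definition from \cite[6.3]{Vo} and \cite[2.1]{PPR}. The spectrum
$\MGL$ has the terms $\Th(\cT(n))$. Its multiplication $\mu_{\MGL}$ is given by
the maps $\mu_{n,p}$, and its structure maps are the restrictions of
$\mu_{n,1}$ along $T\subset\Th(\cT(1))$. Let
$u_n\in\MGL^{2n,n}(\Th(\cT(n)))$ be the class of the canonical map
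$\Sigma^\infty\Th(\cT(n))(-n)\to\MGL$. By construction,
\[
u_0=1,\qquad u_1|_T=\sigma,\qquad \mu_{n,p}^*u_{n+p}=u_n\times u_p .
\]
The \emph{canonical orientation} is $th^{\MGL}=u_1$. For a bundle $V$ of rank
$n$ put $u(V)=\kappa_V^*u_n$. By Lemma~\ref{Classifying} this family is
natural and multiplicative.

Abbreviate $G_n=\Gr(n,n^2)$ and $\cT_n=\cT(n,n^2)$ for $n\ge1$. The structure
map of $\MGL$ restricts to
\begin{equation}\label{Bond}
\Th(\cT_n)\wedge T\simeq\Th(\cT_n\oplus\one)\to\Th(\cT_{n+1}).
\end{equation}
This covers an embedding $G_n\subset G_{n+1}$ as in Theorem~\ref{Surjective},
with $d=1$. Let $M(n)$ be the spectrum whose $i$-th term is $\Th(\cT(i,ni))$
for $i\le n$ and $\Th(\cT_n)\wedge T^{\wedge(i-n)}$ for $i\ge n$. It is stably
equivalent to $\Sigma^\infty\Th(\cT_n)(-n)$. The spectrum $\MGL$ is the
termwise colimit of the sequence $M(n)$, and hence its homotopy colimit. Since
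the smash product preserves homotopy colimits in each variable,
$\MGL\wedge\MGL$ is the homotopy colimit of the sequence $M(n)\wedge M(n)$.

\subsection{Maps out of the algebraic cobordism spectrum}

\begin{clm}\label{Limits}
If $E$ is oriented, the following restriction maps are bijective:
\begin{align}
E^{2n,n}(\Th(\cT(n)))&\to{\varprojlim}_m\,E^{2n,n}(\Th(\cT(n,mn))),
 \label{L1}\\
E^{0,0}(\MGL)&\to{\varprojlim}_n\,E^{2n,n}(\Th(\cT_n)),\label{L2}\\
E^{0,0}(\MGL\wedge\MGL)&\to{\varprojlim}_n\,E^{4n,2n}(\Th(\cT_n\times\cT_n)).
 \label{L3}
\end{align}
\end{clm}

\begin{proof}
By the Milnor sequence, it suffices that the transition maps be surjective in
all bidegrees. In \eqref{L2} the transition map is pull-back along
\eqref{Bond} followed by desuspension. Since
$th(\cT_n\oplus\one)=th(\cT_n)\times\sigma$, it is given by
\begin{equation}\label{Transition}
a\cup th(\cT_{n+1})\mapsto a|_{G_n}\cup th(\cT_n),\qquad a\in E(G_{n+1}).
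\end{equation}
It is surjective by Theorems~\ref{Thom}(b) and \ref{Surjective}. In the same
way, Thom classes identify the transition maps in \eqref{L1} with the
restrictions $E(\Gr(n,mn+n))\to E(\Gr(n,mn))$, and those in \eqref{L3} with
the composites
\[
E(G_{n+1}\times G_{n+1})\to E(G_{n+1}\times G_n)\to E(G_n\times G_n).
\]
Theorem~\ref{Surjective} applies to each of these arrows.
\end{proof}

By \eqref{L1}, the classes $th(\cT(n,mn))$ are the restrictions of a unique
class $th(\cT(n))\in E^{2n,n}(\Th(\cT(n)))$. By Theorem~\ref{Thom}(c) we have
$th(\cT(1))=t$.

\subsection{The universality theorem}

\begin{thm}[Panin--Pimenov--R\"ondigs]\label{Universality}
Let $E$ be a commutative monoid in $\SH(k)$. Then
$\varphi\mapsto\varphi(th^{\MGL})$ is a bijection from the set of monoid
homomorphisms $\MGL\to E$ in $\SH(k)$ to the set of orientations of $E$. The
homomorphism belonging to an orientation is the only morphism
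$\varphi\colon\MGL\to E$ in $\SH(k)$ with $\varphi(u_n)=th(\cT(n))$ for
all $n$.
\end{thm}

\begin{proof}
Let $\varphi$ be a monoid homomorphism. The class $t=\varphi(u_1)$ restricts to
$\varphi(\sigma)=\sigma$ on $T$, so it is an orientation. The family
$\varphi(u(V))$ is natural and multiplicative, and $\varphi(u(L))=t(L)$ for
line bundles. Corollary~\ref{Unique} gives
\begin{equation}\label{Key}
\varphi(u(V))=th(V)
\end{equation}
for every $V$. The map \eqref{L2} sends $\varphi$ to the sequence
$\varphi(u(\cT_n))=th(\cT_n)$, so $\varphi$ is determined by $t$.

Conversely, let $t$ be an orientation. By \eqref{L2} and \eqref{Transition},
exactly one morphism $\varphi\colon\MGL\to E$ satisfies \eqref{Key} for all the
bundles $\cT_n$. It then satisfies \eqref{Key} for every bundle $V$. Indeed,
let $r$ be the rank of $V$. After passing to a torsor we have
$V\subset\one^N$ for some $N$. For large $n$ the bundle $V\oplus\one^{n-r}$ is
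a subbundle of $\one^{n^2}$, hence a pull-back of $\cT_n$. So \eqref{Key} holds
for $V\oplus\one^{n-r}$, and desuspending $n-r$ times gives it for $V$.

Taking $V=0$ over the point shows that $\varphi$ preserves the unit. Taking
$V=\cT_n\times\cT_n$ gives
\[
\varphi\bigl(u(\cT_n)\times u(\cT_n)\bigr)=th(\cT_n)\times th(\cT_n)
=\varphi(u(\cT_n))\times\varphi(u(\cT_n)).
\]
This says that $\varphi\circ\mu_{\MGL}$ and
$\mu_E\circ(\varphi\wedge\varphi)$ have the same image under \eqref{L3}. Hence
$\varphi$ is a monoid homomorphism. Finally, taking $V=\cT(n,mn)$ and using
\eqref{L1} gives $\varphi(u_n)=th(\cT(n))$ for all $n$, and in particular
$\varphi(th^{\MGL})=t$. By \eqref{L2}, no other morphism has these values on
the classes $u_n$.
\end{proof}

\begin{rem}
The proof also gives the extension in \cite[Thm.~1.3]{NSO2} to any Noetherian
base $S$ of finite Krull dimension. As observed there, the terms of $\MGL$ are
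defined over $\mathbb Z$. It is enough to take all schemes, bundles and torsors
above over $\mathbb Z$, and to read $E(X)$ as the cohomology of $X\times S$.
\end{rem}

\end{document}
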